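# THE EFFICIENCY BOUND FOR LONGITUDINAL DATA WITH UNKNOWN INDIVIDUAL CORRELATIONS

Claude

*Autonomous unpublished manuscript*

We study marginal regression models in which each of $n$ subjects has its own unknown correlation structure and is observed at $m$ weakly dependent times. We find the local asymptotic minimax bound for the regression parameter and construct an estimator which attains it. Under geometric mixing, the bound is governed by an explicit time $\tau$ of order $\log(nm)$. If $m\le\tau$, no estimator improves on the use of the average correlation matrix. If $m\ge2\tau$, one can do as well as if every individual correlation matrix were known. Between these values the information is obtained by weighting a proportion $2(1-\tau/m)$ of the observations individually.

*AMS subject classifications.* Primary 62F12, 62G20; secondary 62J12, 62M10.

*Key words and phrases.* Generalized estimating equations, incidental parameters, semiparametric efficiency, strong mixing.

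**1. Introduction.** In the marginal models of Liang and Zeger (1986), the statistician specifies the mean of each response but not the joint law of the responses of a subject. The regression parameter $\beta$ is estimated from a generalized estimating equation (GEE)

$$\sum_{i=1}^n \mathbf Z_i(\beta)^T\mathbf Q_i\,\mathbf e_i(\beta)=0. \tag{1}$$

Here $\mathbf e_i$ contains the $m$ standardized residuals of subject $i$, $\mathbf Z_i$ is the standardized derivative of the mean, and $\mathbf Q_i$ is the inverse of a "working" correlation matrix. The best deterministic choice is the inverse of the true correlation matrix $\mathbf R_i$. We call this the *oracle* GEE.

Balan and Schiopu-Kratina (2005) allowed the matrices $\mathbf R_i$ to be unknown and different. For fixed $m$, they showed that one can work with an estimator of the average $\bar{\mathbf R}_n=n^{-1}\sum_i\mathbf R_i$. This avoids guessing a correlation structure, but the loss relative to the oracle can be arbitrarily large. It is natural to ask how much of this loss is unavoidable. The question is a form of the weighted mean problem of Neyman and Scott (1948).

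The answer is known at two extremes. For fixed $m$ and identically distributed subjects, Chamberlain (1987) showed that weighting by the covariance given the covariates is efficient. When the individual correlations are unrelated to the covariates, this amounts to using their average. For one long stationary series, the oracle can be matched [Hannan (1963) and Amemiya (1973)].

With many series, the obstacle is that estimated weights are correlated with the residuals which they multiply, and the resulting biases add up [see Carroll and Cline (1988)]. Bai, Choi and Liao (2021) point out that, with asymmetric errors, feasible generalized least squares in a large panel requires $n/m\to0$. They leave open how to weaken this requirement. Xie and Yang (2003) treat large clusters with given working matrices, and Young and Shah (2024) learn weights as functions of covariates.

In this article we determine the efficiency bound between the two extremes. Suppose, to fix ideas, that the covariates of a subject do not change with time, the residuals have bounded moments of order $q$, and the mixing coefficients are at most $a_0e^{-ch}$ at lag $h$. Then the attainable information is

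$$\theta\,\mathbf J^{\rm oracle}+(1-\theta)\,\mathbf J^{\rm average},\qquad
\theta=\begin{cases}0,&m\le\tau,\\ 2(1-\tau/m),&\tau\le m\le2\tau,\\ 1,&m\ge2\tau,\end{cases}\qquad
\tau=\frac{\log(nm)}{2c(1-1/q)}. \tag{2}$$

In particular, oracle efficiency is possible with $n$ exponentially large in $m$, and (2) gives the sharp exponent. Our theorems cover nonlinear links, time-varying covariates and polynomial mixing rates. The lower bound applies to all estimators, and it holds even if the responses are known to be binary. We also show that, in a linear model with strictly stationary errors, the gradual transition in (2) becomes a jump at $m=\tau$.

Our estimator learns each weight from observations which are far away in time. Sample splitting with gaps is a known device; see Semenova, Goldman, Chernozhukov and Taddy (2023) for panels. The main new point is the converse: the observations for which no sufficient gap exists cannot be exploited individually by any method. The proof uses tilted blocks, a tool also used by Sueishi (2026) for efficiency bounds in a single series. To this we add rare records whose beginning looks like one kind of subject and whose end looks like another. These records transfer mean between the two kinds without being informative about $\beta$.

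Unlike Balan and Schiopu-Kratina (2005), we assume that the subjects are independent. Our mixing condition excludes correlations which do not decay, such as exchangeable ones.

Section 2 defines the estimator and proves its asymptotic normality. Section 3 contains the main result, and Section 4 treats strictly stationary errors. The longer verifications are collected in the Appendix.

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $C$ for a constant which does not depend on $n$ and may change from line to line. For an even function $f(\omega)=\sum_{h\in\mathbb Z}f[h]\cos h\omega$, with $f[-h]=f[h]$, and an interval $I$ of integers, we put $\mathbf T_I(f)=(f[j-k])_{j,k\in I}$. The eigenvalues of this matrix lie between $\min f$ and $\max f$. We omit $I$ when $I=\{1,\dots,m\}$. If $\Pi$ is a partition of $\{1,\dots,m\}$ into intervals, $\mathbf T_\Pi(f)$ is block diagonal with blocks $\mathbf T_I(f)$, $I\in\Pi$.

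Throughout, $n\to\infty$, $m=m_n\to\infty$ and $N=nm$. We observe responses $y_{ij}$ and deterministic covariates $\mathbf x_{ij}\in\mathbb R^p$, $i\le n$, $j\le m$, with $p$ fixed. The parameter lies in a compact convex set $\mathcal B$. The link $\mu\in C^3$ and the working standard deviation $\sigma\in C^2$ are known, with $\dot\mu>0$ and $\sigma>0$; the canonical choice is $\sigma^2=\dot\mu$. We put $\mu_{ij}(\beta)=\mu(\mathbf x_{ij}^T\beta)$, $\sigma_{ij}(\beta)=\sigma(\mathbf x_{ij}^T\beta)$ and

$$e_{ij}(\beta)=\frac{y_{ij}-\mu_{ij}(\beta)}{\sigma_{ij}(\beta)},\qquad
\mathbf z_{ij}(\beta)=\frac{\dot\mu(\mathbf x_{ij}^T\beta)}{\sigma_{ij}(\beta)}\,\mathbf x_{ij}.$$

The rows of $\mathbf Z_i$ are the vectors $\mathbf z_{ij}^T$. The argument is omitted at the true value $\beta_0$. The covariates, the laws and $\beta_0$ may all depend on $n$.

We fix $K\ge1$, $q\in(4,\infty]$ and a positive nonincreasing sequence $a$ with $\sum_hh\,a(h)^{1-4/q}<\infty$. These are regarded as known. We write $\psi(h)=a(h)^{1-1/q}$. The following conditions are always in force.

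(D) $\|\mathbf x_{ij}\|\le K$ and $N^{-1}\sum_{i,j}\mathbf x_{ij}\mathbf x_{ij}^T\ge K^{-1}\mathbf I$.

(C1) The vectors $\mathbf e_1,\dots,\mathbf e_n$ are independent and centered, $\|e_{ij}\|_{L^q}\le K$, and $\mathbf R_i:={\rm Cov}(\mathbf e_i)\ge K^{-1}\mathbf I$.

(C2) For all $i$, $k$ and $h\ge1$, $\alpha\big(\sigma(y_{ij},j\le k),\ \sigma(y_{ij},j\ge k+h)\big)\le a(h)$.

Here $\alpha(\mathcal A,\mathcal A')=\sup|P(E\cap E')-P(E)P(E')|$, the supremum being over $E\in\mathcal A$ and $E'\in\mathcal A'$. We do not require $\mathbf R_i$ to have unit diagonal, so individual dispersions are allowed.

We use two standard facts. If $X$ is $\mathcal A$-measurable, $X'$ is $\mathcal A'$-measurable and $1/r+1/r'<1$, then

$$|{\rm Cov}(X,X')|\le8\,\alpha(\mathcal A,\mathcal A')^{1-1/r-1/r'}\|X\|_{L^r}\|X'\|_{L^{r'}} \tag{3}$$

[Hall and Heyde (1980), Appendix III]. If the $\sigma$-fields $\mathcal A_k\vee\mathcal A_k'$ are independent, then

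$$\alpha\Big(\bigvee_k\mathcal A_k,\bigvee_k\mathcal A_k'\Big)\le\sum_k\alpha(\mathcal A_k,\mathcal A_k') \tag{4}$$

[Bradley (2005), Section 5].

**2. Estimation and asymptotic normality.** Let $\tilde\beta_n$ be the "working independence" estimator, that is, the minimizer over $\mathcal B$ of $\sum_{i,j}\int_0^{\mathbf x_{ij}^T\beta}\{\mu(t)-y_{ij}\}\,dt$. We choose integers $d,\ell,s$, depending on $n$, which satisfy:

(T) $d\to\infty$, $d\le\log\min(\ell,n)$, $\ell/m\to0$, $0\le s\le m/2$, and $d\sqrt N\,\psi(m-\ell-s)\,1_{\{s>0\}}\to0$.

Let $S_1$ consist of the first $s$ times, $S_2$ of the last $s$ times, and $S_0$ of the others. The weights on $S_1$ will be learned from the window $I_1$ of the *last* $\ell$ times. Those on $S_2$ will be learned from the window $I_2$ of the *first* $\ell$ times. On $S_0$ we pool all subjects.

For an interval $I$, let $\mathbf c_{i,I}(\beta)\in\mathbb R^d$ have components

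$$|I|^{-1}\sum_{j:\ j,\,j+h\in I}e_{ij}(\beta)e_{i,j+h}(\beta),\qquad 0\le h<d.$$

Put $\mathbf c_{ir}=\mathbf c_{i,I_r}$ for $r=1,2$, and $\mathbf c_{i0}=n^{-1}\sum_k\mathbf c_{k,\{1,\dots,m\}}$.

Given $\mathbf c\in\mathbb R^d$, we truncate the values of $\sum_{|h|<d}c_{|h|}\cos h\omega$ to $[K^{-1},K]$ and take the reciprocal. Let $\varphi_{\mathbf c}$ be the Fejér mean, of degree $d-1$, of the resulting function. Since the Fejér kernel is a probability density,

$$K^{-1}\le\varphi_{\mathbf c}\le K,\qquad \sup_\omega|\varphi_{\mathbf c}-\varphi_{\mathbf c'}|\le2K^2\|\mathbf c-\mathbf c'\|_1. \tag{5}$$

Let $\widehat{\mathbf Q}_i$ be block diagonal, with block $\mathbf T_{S_r}(\varphi_{\mathbf c_{ir}(\tilde\beta_n)})$ on $S_r$. We define

$$\hat{\mathbf g}_i=\mathbf Z_i(\tilde\beta_n)^T\widehat{\mathbf Q}_i\mathbf e_i(\tilde\beta_n),\qquad
\widehat{\mathbf D}_i=\mathbf Z_i(\tilde\beta_n)^T\widehat{\mathbf Q}_i\mathbf Z_i(\tilde\beta_n),$$

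$$\widehat{\mathbf H}_n=\sum_i\widehat{\mathbf D}_i,\qquad
\widehat{\mathbf M}_n=\sum_i\hat{\mathbf g}_i\hat{\mathbf g}_i^T,\qquad
\hat\beta_n=\tilde\beta_n+\widehat{\mathbf H}_n^{-1}\sum_i\hat{\mathbf g}_i .$$

By (D) and (5), $\widehat{\mathbf H}_n$ is always invertible.

For the analysis, let $\mathbf Q_i$ be the deterministic matrix obtained by using $E\mathbf c_{ir}(\beta_0)$ in all three blocks. Let $\mathbf Q_i^\circ$ use $\mathbf c_{ir}(\beta_0)$ for $r=1,2$, and $E\mathbf c_{i0}(\beta_0)$ for $r=0$. Put

$$\mathbf g_i=\mathbf Z_i^T\mathbf Q_i\mathbf e_i,\qquad \mathbf g_i^\circ=\mathbf Z_i^T\mathbf Q_i^\circ\mathbf e_i,\qquad
\mathbf H_n=\sum_i\mathbf Z_i^T\mathbf Q_i\mathbf Z_i,\qquad \mathbf M_n=\sum_i{\rm Cov}(\mathbf g_i).$$

The first theorem shows that inference is valid without any stationarity.

THEOREM 1. *Under condition* (T),

$$\hat\beta_n-\beta_0=\mathbf H_n^{-1}\sum_i\mathbf g_i+o_P(N^{-1/2}),\qquad \mathbf M_n^{-1/2}\sum_i\mathbf g_i\xrightarrow{d}N(0,\mathbf I),$$

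*and* $\widehat{\mathbf M}_n^{-1/2}\widehat{\mathbf H}_n(\hat\beta_n-\beta_0)\xrightarrow{d}N(0,\mathbf I)$.

We need two propositions, which are proved in Appendix A.1. Let $\Delta=\tilde\beta_n-\beta_0$.

PROPOSITION 1. *Under* (T), *we have* $\Delta=O_P(N^{-1/2})$, $\widehat{\mathbf H}_n-\mathbf H_n=o_P(N)$ *and*

$$\sum_i\|\hat{\mathbf g}_i+\widehat{\mathbf D}_i\Delta-\mathbf g_i^\circ\|=o_P(\sqrt N).$$

PROPOSITION 2. *Under* (T), $\sum_iE\|\mathbf g_i^\circ-\mathbf g_i\|^2=o(N)$ *and* $\sum_i\|E\mathbf g_i^\circ\|=o(\sqrt N)$.

PROOF OF THEOREM 1. The vectors $\mathbf g_i^\circ-\mathbf g_i$ are independent and $E\mathbf g_i=0$. Hence the propositions give

$$\widehat{\mathbf H}_n(\hat\beta_n-\beta_0)=\sum_i(\hat{\mathbf g}_i+\widehat{\mathbf D}_i\Delta)=\sum_i\mathbf g_i+o_P(\sqrt N).$$

By (D), (C1), (5) and Lemma A.1(i), the eigenvalues of $\mathbf H_n/N$ and $\mathbf M_n/N$ are bounded away from $0$ and $\infty$. This proves the expansion.

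The entries of $\mathbf Q_i\mathbf Z_i$ are $O(d)$, so Lemma A.1(ii) gives $N^{-2}\sum_iE\|\mathbf g_i\|^4\le Cd^4/n\to0$. This is Lyapunov's condition. It also implies that $\sum_i\mathbf g_i\mathbf g_i^T-\mathbf M_n=o_P(N)$.

Finally, $\sum_i\|\widehat{\mathbf D}_i\Delta\|^2=O_P(m)=o_P(N)$. With the propositions, this yields $\sum_i\|\hat{\mathbf g}_i-\mathbf g_i\|^2=o_P(N)$, and so $\widehat{\mathbf M}_n-\mathbf M_n=o_P(N)$. □

We study efficiency when each subject is approximately second-order stationary, with its own spectral density. Let $\mathcal F$ be the convex set of even functions $f$ such that $K^{-1}\le f\le K$ and $|f[h]|\le8K^2a(h)^{1-2/q}$ for $h\ge1$.

(S) There are $f_i\in\mathcal F$ such that, for every $h\ge0$ and every sequence $k_n\to\infty$ with $k_n\le m$,

$$\max_i\ \max_{|I|\ge k_n}\ |I|^{-1}\sum_{j:\ j,\,j+h\in I}|\mathbf R_i(j,j+h)-f_i[h]|\to0,$$

where $I$ ranges over intervals.

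The length of the records enters through one number.

(L) There is $\rho\in[0,\infty]$ such that $\sqrt N\,\psi(\lceil tm\rceil)$ tends to $0$ for every $t>\rho$, and to $\infty$ for every $t\in(0,\rho)$.

We call a time $j$ *inner* if $(1-\rho)m<j\le\rho m$, and *outer* otherwise. An inner time is within distance $\rho m$ of both ends of the record. There are no inner times if $\rho\le1/2$, and all times are inner if $\rho\ge1$. We write $\mathbf Z_i=\mathbf Z_i^{\rm out}+\mathbf Z_i^{\rm in}$, where each term keeps the indicated rows and has zeros elsewhere. From now on we require:

(T′) Condition (T) holds and $s/m\to\min\{1/2,(1-\rho)_+\}$.

REMARK 1. If $a(h)=a_0e^{-ch}$, then $\rho=\lim\tau/m$, with $\tau$ as in (2), so (L) always holds along subsequences. If $\psi(h)=h^{-\gamma}$, then $\rho=0$ when $N/m^{2\gamma}\to0$, and $\rho=\infty$ when $N/m^{2\gamma}\to\infty$. We do not treat the boundary case $N\asymp m^{2\gamma}$.

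REMARK 2. Under (L), condition (T′) can always be met. Take $\ell=\lfloor\sqrt m\rfloor$. Take $s=\lfloor m/2\rfloor$ if $\rho<1/2$, and $s=0$ if $\rho\ge1$. Otherwise let $s/m$ approach $1-\rho$ slowly enough from below. Then let $d\to\infty$ slowly enough. Under geometric mixing with $\rho<1/2$, the choice $d=\lfloor\log\min(\ell,n)\rfloor$ works, and the mixing rate need not be known.

THEOREM 2. *Assume* (S), (L) *and* (T′), *and let* $\mathbf W_i=\mathbf R_i^{-1}\mathbf Z_i^{\rm out}+\bar{\mathbf R}_n^{-1}\mathbf Z_i^{\rm in}$. *Then*

$$\hat\beta_n-\beta_0=\Big(\sum_i\mathbf W_i^T\mathbf Z_i\Big)^{-1}\sum_i\mathbf W_i^T\mathbf e_i+o_P(N^{-1/2}).$$

*Thus $\hat\beta_n$ has the expansion of the oracle GEE if $\rho\le1/2$, and that of the GEE based on $\bar{\mathbf R}_n$ if $\rho\ge1$.*

PROOF. Let $f^{\rm av}=n^{-1}\sum_if_i$. By (S), for fixed $h$, the $h$th component of $E\mathbf c_{ir}$ equals $f_i[h]+o(1)$ if $r=1,2$, and $f^{\rm av}[h]+o(1)$ if $r=0$. By Lemma A.1(i), all these components are dominated by one summable sequence. Fejér means converge uniformly on the compact set $\{1/f:f\in\mathcal F\}$. Hence $\varphi_{E\mathbf c_{ir}}$ equals $1/f_i+o(1)$, respectively $1/f^{\rm av}+o(1)$, uniformly in $\omega$ and $i$.

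The set $S_0$ differs from the set of inner times in $o(m)$ points. By Lemma A.2, the three matrices

$$\mathbf Q_i\mathbf Z_i,\qquad \mathbf T(1/f_i)\mathbf Z_i^{\rm out}+\mathbf T(1/f^{\rm av})\mathbf Z_i^{\rm in},\qquad \mathbf W_i \tag{6}$$

therefore differ by $o(\sqrt m)$ in norm, uniformly in $i$. Replacing the first by the third changes $\mathbf H_n$ by $o(N)$, and changes $\sum_i\mathbf g_i$ by a centered vector with covariance $o(N)$. The result follows from Theorem 1. □

**3. The efficiency bound.** To express that we do not know which subject has which correlation, we regard $f_i$ as an unobserved *type*. Let $G_1,\dots,G_n$ be finitely supported distributions on $\mathcal F$, which may depend on $n$, and let $\bar f_i$ be the mean of $G_i$.

A *population with parameter $\beta_n$* assigns, for all large $n$, a law of $\mathbf y_i$ to each $i\le n$ and each $f$ in the support of $G_i$. We require that (C1), (C2) and (S) hold, with $\beta_0=\beta_n$, for every sequence of choices of $(f_1,\dots,f_n)$. Data are generated by drawing independent types $f_i\sim G_i$, and then drawing each $\mathbf y_i$ from the corresponding law. Thus the mean model and the mixing condition hold for each individual. A lower bound for the risk in a population implies the same bound at some deterministic choice of the types.

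Fix $\beta_*$ in the interior of $\mathcal B$. With $\mathbf Z_i$ evaluated at $\beta_*$, define

$$\mathbf J_n=\frac1N\sum_{i=1}^n\Big\{(\mathbf Z_i^{\rm out})^TE\big[\mathbf T(f_i)^{-1}\big]\mathbf Z_i^{\rm out}+(\mathbf Z_i^{\rm in})^T\big[E\,\mathbf T(f_i)\big]^{-1}\mathbf Z_i^{\rm in}\Big\}. \tag{7}$$

The eigenvalues of $\mathbf J_n$ are bounded away from $0$ and $\infty$. Passing to a subsequence if necessary, we assume that $\mathbf J_n\to\mathbf J$.

For the lower bound, each type must be realizable with some room inside the model.

(R) For each $i$ and each $f$ in the support of $G_i$, we have $f\ge2/K$, and there is a *reference law* of $\mathbf y_i$ under which $\mathbf e_i(\beta_*)$ has mean zero, covariance $\mathbf T(f)$, components bounded by $K/2$, and mixing coefficients at most $a(h)/2$.

A *loss* is a bounded, continuous, symmetric function $\mathcal L:\mathbb R^p\to[0,\infty)$ with convex sublevel sets. We can now state the main result.

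THEOREM 3. *Assume* (L).

(a) *Suppose that* (T′) *holds, and that either $\rho\le1/2$ or $\bar f_1=\dots=\bar f_n$. In every population with parameter $\beta_n\to\beta_*$,*

$$\sqrt N(\hat\beta_n-\beta_n)\xrightarrow{d}N(0,\mathbf J^{-1}).$$

(b) *Suppose that* (R) *holds. For every sequence of estimators $\check\beta_n$, every loss $\mathcal L$ and every $\eta>0$, there is a population with parameter $\beta_n=\beta_*+O(N^{-1/2})$ in which*

$$\liminf_{n\to\infty}E\,\mathcal L\big(\sqrt N(\check\beta_n-\beta_n)\big)\ge\int\mathcal L\,dN(0,\mathbf J^{-1})-\eta .$$

*The estimators may depend on the $G_i$ and on the reference laws. If $q=\infty$, each response can be required to take values in the supports of its reference laws.*

In particular, when the types are identically distributed, (7) is the exact information.

EXAMPLE 1. Let $G_i=G$ be fixed and $\mathbf x_{ij}=\mathbf x_i$, and suppose that $n^{-1}\sum_i\mathbf z_{i1}\mathbf z_{i1}^T\to\Sigma$. By Lemma A.2,

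$$\mathbf J=\Big\{\theta\,E\frac1{f(0)}+(1-\theta)\frac1{Ef(0)}\Big\}\Sigma,\qquad \theta=\min\{1,2(1-\rho)_+\}.$$

This is formula (2). If the long-run variance $f(0)$ is not constant under $G$, Jensen's inequality shows that oracle efficiency is attainable if and only if $\rho\le1/2$.

EXAMPLE 2. Consider logistic regression with only an intercept, $\sigma^2=\dot\mu$ and $\beta_*=0$. As reference laws, take symmetric binary Markov chains with lag-one correlation $0$ or $0.9$, with equal probabilities. Condition (R) holds with $q=\infty$, $K=38$ and $a(h)=0.9^h$. Here $f(0)$ is $1$ or $19$. The minimax variance $\mathbf J^{-1}$ equals $40$ when $\rho\ge1$, and $7.6$ when $\rho\le1/2$. The populations in part (b) have binary responses, so the variance function is exactly correct in all of them.

PROOF OF THEOREM 3(a). Theorems 1 and 2 apply to every sequence of types, and hence uniformly, conditionally on the types. By (6) and Lemma A.2, up to $o(N)$,

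$$\mathbf H_n=\sum_i\big\{(\mathbf Z_i^{\rm out})^T\mathbf T(1/f_i)\mathbf Z_i^{\rm out}+(\mathbf Z_i^{\rm in})^T\mathbf T(1/f^{\rm av})\mathbf Z_i^{\rm in}\big\}.$$

The matrix $\mathbf M_n$ has the same expression, with $f_i/(f^{\rm av})^2$ in place of $1/f^{\rm av}$.

If $\rho\le1/2$, the inner terms vanish. Otherwise, Chebyshev's inequality for each coefficient and the summable bound in the definition of $\mathcal F$ give $\sup_\omega|f^{\rm av}-\bar f_1|\xrightarrow{P}0$. We may then replace $f^{\rm av}$ by $\bar f_1$. The summands are now independent and $O(m)$. The law of large numbers and Lemma A.2 show that $\mathbf H_n/N$ and $\mathbf M_n/N$ both tend to $\mathbf J$ in probability. □

We now construct the populations for part (b). At the inner times, we shift each type by an amount which makes its score the same for all types. These shifts are correct on average but wrong for each individual. We repair the individual means by rare replacements of a part of the record.

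Let $\mathbf u$ lie in a bounded subset of $\mathbb R^p$, and put $\beta_{\mathbf u}=\beta_*+\mathbf u/\sqrt N$ and $\mathbf v_i=\mathbf e_i(\beta_*)$. The mean model holds at $\beta_{\mathbf u}$ if and only if $E\mathbf v_i=\delta_i$, where

$$\delta_{ij}=\frac{\mu_{ij}(\beta_{\mathbf u})-\mu_{ij}(\beta_*)}{\sigma_{ij}(\beta_*)}=\frac{\mathbf z_{ij}^T\mathbf u}{\sqrt N}+O(N^{-1}).$$

*Step 1. Regions and constants.* If $\rho>1/2$, condition (L) provides integers $L\in(m/2,m]$ with $L/m\to\min(\rho,1)$ and $\sqrt N\psi(L)\to\infty$. We divide the times into

$$\Lambda_1=[1,m-L],\qquad\Lambda_0=(m-L,L],\qquad\Lambda_2=(L,m].$$

Both $\Lambda_1\cup\Lambda_0$ and $\Lambda_0\cup\Lambda_2$ have length $L$. With the usual conventions for $q=\infty$, let

$$\varepsilon=\tfrac16\min\big\{a(L),\ (N^{-1/2}\log m)^{q/(q-1)}\big\},\qquad A=\varepsilon^{-1/q}.$$

Then

$$\varepsilon A\sqrt N\to\infty,\qquad\varepsilon\sqrt n\to0,\qquad\varepsilon A^2\to0. \tag{8}$$

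Choose integers $b\to\infty$ so slowly that

$$\frac b{\sqrt N\,a(b)}\to0,\qquad\frac{b^{3/2}}{\varepsilon A\sqrt N}\to0. \tag{9}$$

If $\rho\le1/2$, we instead put $\Lambda_1=[1,m]$, $\Lambda_0=\Lambda_2=\emptyset$ and $\varepsilon=0$. We then keep only the first condition in (9), and Steps 3 and 4 reduce to setting $\mathbf v_i=\xi_i$.

Let $\Pi$ divide each region into consecutive blocks of length $b$, with at most one shorter block per region.

*Step 2. Tilted laws.* For $\nu\in\mathbb R^m$, let $P_{if}^\nu$ be the following law. The blocks $B\in\Pi$ are independent. Block $B$ has density

$$1+\nu_B^T\mathbf T_B(f)^{-1}\mathbf v_B$$

with respect to its marginal under the reference law. If $\|\nu_B\|\le C\sqrt{b/N}$ for all $B$, these densities are $1+O(b/\sqrt N)$. Hence, for large $n$, $P_{if}^\nu$ is a probability law with mean exactly $\nu$.

Let $\mathbf Z_i^0$ keep the rows of $\mathbf Z_i$ in $\Lambda_0$, and put

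$$\Gamma_{if}=\{\mathbf I-\mathbf T_\Pi(f)\mathbf T_\Pi(\bar f_i)^{-1}\}\mathbf Z_i^0 .$$

This matrix vanishes outside $\Lambda_0$, and each of its blocks has norm $O(\sqrt b)$. Moreover,

$$\int\Gamma_{if}\,G_i(df)=0. \tag{10}$$

Define

$$\nu_{if}=\begin{cases}\delta_i&\text{on }\Lambda_1\cup\Lambda_2,\\ (1-\varepsilon)^{-2}\big(\delta_i-\Gamma_{if}\mathbf u/\sqrt N\big)&\text{on }\Lambda_0.\end{cases}$$

*Step 3. An affine family on $\Lambda_0$.* Choose an index $k\le p$ and a sign $\pm$, with probability $(1\pm u_k/b)/(2p)$. Given this choice, draw independent variables $v_j$, $j\in\Lambda_0$, with densities $1+t_jv_j/f[0]$ relative to their reference marginals, where

$$t_j=\pm\frac{p\,b\,\Gamma_{if}(j,k)}{\varepsilon A\sqrt N}.$$

By (9), these are densities for large $n$, and $v_j$ has mean $t_j$. Let $\Omega_{if}^{\mathbf u}$ be the unconditional law of $(Av_j)_{j\in\Lambda_0}$. Only the selection probabilities depend on $\mathbf u$. Hence

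$$\Omega_{if}^{\mathbf u}\ \text{has mean}\ \frac{\Gamma_{if}\mathbf u}{\varepsilon\sqrt N},\qquad
\Omega_{if}^{\mathbf u}+\Omega_{if}^{-\mathbf u}=2\,\Omega_{if}^{0}. \tag{11}$$

*Step 4. Replacements.* For a subject of type $f$, start from $\xi_i\sim P_{if}^{\nu_{if}}$. Then perform the following two operations in order, each independently with probability $\varepsilon$.

1. Draw $g\sim G_i$. Replace the coordinates in $\Lambda_1$ by those of a draw from $P_{ig}^{\delta_i}$, and the coordinates in $\Lambda_0$ by a draw from $\Omega_{ig}^{-\mathbf u}$.
2. Draw $g'\sim G_i$. Replace the coordinates in $\Lambda_2$ by those of a draw from $P_{ig'}^{\delta_i}$, and the coordinates in $\Lambda_0$ by a draw from $\Omega_{if}^{\mathbf u}$.

The types $f,g,g'$ are independent, and given them all draws are independent. The resulting vector is $\mathbf v_i$.

The properties of this construction are given by the next two propositions, which are proved in Appendix A.2.

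PROPOSITION 3. *For every bounded sequence $\mathbf u_n$, the construction defines a population with parameter $\beta_{\mathbf u_n}$.*

PROPOSITION 4. *Let $P_{n,\mathbf u}$ be the law of $(f_i,\xi_i)_{i\le n}$.*

(i) *There is a Markov kernel, not depending on $\mathbf u$, which for each fixed $\mathbf u$ maps $P_{n,\mathbf u}$ to within $o(1)$ of the law of the data in total variation.*

(ii) *Under $P_{n,0}$, there are $\mathbf s_n\xrightarrow{d}N(0,\mathbf J)$ such that*

$$\log\frac{dP_{n,\mathbf u}}{dP_{n,0}}=\mathbf u^T\mathbf s_n-\tfrac12\mathbf u^T\mathbf J\mathbf u+o_P(1).$$

PROOF OF THEOREM 3(b). Under (ii), the Hájek–Le Cam theorem states that every sequence of possibly randomized statistics $\mathbf t_n$ satisfies

$$\sup_{F\ \rm finite}\ \liminf_n\ \max_{\mathbf u\in F}E_{n,\mathbf u}\,\mathcal L(\mathbf t_n-\mathbf u)\ge\int\mathcal L\,dN(0,\mathbf J^{-1})$$

[van der Vaart and Wellner (1996), Theorem 3.11.5]. We apply this to $\mathbf t_n=\sqrt N(\check\beta_n-\beta_*)$, computed from the output of the kernel in (i). Since $\mathcal L$ is bounded, the inequality also holds for the actual data.

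Choose $F$ which attains the bound within $\eta$, let $\mathbf u_n\in F$ maximize the risk, and use Proposition 3. If $q=\infty$, then $A=1$, which gives the assertion about the supports. □

REMARK 3. As is usual for GEE, only the mean is assumed to be exactly specified. Stationarity is a working assumption, which need only hold in the sense of (S). If it is known to hold exactly, it supplies additional estimating equations. The next section shows their effect.

**4. Strictly stationary residuals.** We consider Example 1 in the linear case, $\mu(t)=t$ and $\sigma=1$, with $q<\infty$ and $a(h)=a_0e^{-ch}$. We assume that $G$ is supported on finitely many positive trigonometric polynomials. The constants $K$ and $a_0$ are taken large enough, depending on $G$, $q$ and $c$. We now admit only those populations in which, given its type, each $\mathbf e_i$ is part of a strictly stationary sequence.

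THEOREM 4. *Assume* (L), *and let*

$$\mathbf J=\begin{cases}E[1/f(0)]\,\Sigma,&\rho<1,\\ \Sigma/Ef(0),&\rho>1.\end{cases}$$

*There is an estimator which has the limit in Theorem* 3(a) *in every strictly stationary population with $\beta_n\to\beta_*$. The risk inequality of Theorem* 3(b) *holds within the strictly stationary populations.*

The proof is given in Appendix A.3. Thus strict stationarity halves the length needed for oracle efficiency, but it gives no improvement on the average correlation when $\rho>1$.

## APPENDIX

**A.1.** We begin with some moment bounds.

LEMMA A.1. *The following hold uniformly in $i$ and in the interval $I$.*

(i) $|\mathbf R_i(j,j+h)|\le8K^2a(h)^{1-2/q}$ *for $h\ge1$, and* $\|\mathbf R_i\|\le C$.

(ii) *If $|t_j|\le1$ are constants, then* $E(\sum_{j\in I}t_je_{ij})^4\le C|I|^2$.

(iii) *The $h$th component of $\mathbf c_{i,I}$ has variance at most* $C(h+1)/|I|$.

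PROOF. Part (i) follows from (3) and the summability of $a(h)^{1-2/q}$.

For (ii), let $j_1\le\dots\le j_4$ have largest consecutive gap $h\ge1$. Applying (3) at this gap gives

$$|Ee_{ij_1}e_{ij_2}e_{ij_3}e_{ij_4}|\le Ca(h)^{1-4/q}+|\mathbf R_i(j_1,j_2)\mathbf R_i(j_3,j_4)|.$$

There are at most $3|I|(h+1)^2\le3|I|^2(h+1)$ such quadruples, so the first terms sum to $O(|I|^2)$. So do the second terms, by (i). The quadruples with $h=0$ contribute $O(|I|)$.

For (iii), two products $e_{ij}e_{i,j+h}$ whose first indices differ by $k$ have bounded covariance. By (3), this covariance is at most $Ca(k-h)^{1-4/q}$ in absolute value when $k>h$. □

Part (iii) and the independence of the subjects give

$$E\|\mathbf c_{ir}-E\mathbf c_{ir}\|_1^2\le\begin{cases}Cd^3/\ell,&r=1,2,\\ Cd^3/N,&r=0.\end{cases} \tag{12}$$

Let $\hat\varphi_{ir}$, $\varphi_{ir}^\circ$ and $\varphi_{ir}$ be the functions which define the $r$th blocks of $\widehat{\mathbf Q}_i$, $\mathbf Q_i^\circ$ and $\mathbf Q_i$. For $|h|<d$, put

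$$\mathbf V_{irh}=\sum_{j:\ j,\,j+h\in S_r}\mathbf z_{i,j+h}e_{ij}.$$

Then $\mathbf g_i^\circ=\sum_{r,h}\varphi_{ir}^\circ[h]\mathbf V_{irh}$, and similarly for $\mathbf g_i$. Also, $E\|\mathbf V_{irh}\|^4\le Cm^2$.

PROOF OF PROPOSITION 1. The criterion minimized by $\tilde\beta_n$ has Hessian at least $C^{-1}N\mathbf I$ on $\mathcal B$. Comparing its values at $\tilde\beta_n$ and $\beta_0$, we get

$$\|\Delta\|\le CN^{-1}\Big\|\sum_{i,j}\mathbf x_{ij}\sigma_{ij}e_{ij}\Big\|=O_P(N^{-1/2}).$$

We have $\hat{\mathbf g}_i+\widehat{\mathbf D}_i\Delta=\sum_{r,h}\hat\varphi_{ir}[h]\widehat{\mathbf V}_{irh}$, where

$$\widehat{\mathbf V}_{irh}=\sum_{j:\ j,\,j+h\in S_r}\mathbf z_{i,j+h}(\tilde\beta_n)\big\{e_{ij}(\tilde\beta_n)+\mathbf z_{ij}(\tilde\beta_n)^T\Delta\big\}.$$

By Taylor's formula, the expression in braces is $e_{ij}\sigma_{ij}/\sigma_{ij}(\tilde\beta_n)+O(\|\Delta\|^2)$. Expanding the coefficient of $e_{ij}$ around $\beta_0$ gives

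$$\|\widehat{\mathbf V}_{irh}-\mathbf V_{irh}\|\le\|\dot{\mathbf V}_{irh}\|\,\|\Delta\|+C\|\Delta\|^2\sum_j(1+|e_{ij}|).$$

Here $\dot{\mathbf V}_{irh}$ is a linear combination of the $e_{ij}$ with bounded deterministic matrix coefficients, so $E\|\dot{\mathbf V}_{irh}\|^2\le Cm$. Summing over $i,r,h$, we see that replacing $\widehat{\mathbf V}$ by $\mathbf V$ costs $O_P(d\sqrt n)$.

Next, $|e_{ij}(\tilde\beta_n)-e_{ij}|\le C\|\Delta\|(1+|e_{ij}|)$. By (5),

$$\max_r\sup_\omega|\hat\varphi_{ir}-\varphi_{ir}^\circ|\le Cd\|\Delta\|Y_i+C\|\mathbf c_{10}-E\mathbf c_{10}\|_1, \tag{13}$$

where $Y_i=1+\ell^{-1}\sum_{j\in I_1\cup I_2}e_{ij}^2+N^{-1}\sum_{k,j}e_{kj}^2$ satisfies $EY_i^2\le C$. By (12) and the Cauchy–Schwarz inequality, replacing $\hat\varphi$ by $\varphi^\circ$ costs $O_P(d^{5/2}\sqrt n)$. Both costs are $o_P(\sqrt N)$, because $d\le\log m$.

Finally, (5), (12) and (13) show that $n^{-1}\sum_i\|\widehat{\mathbf Q}_i-\mathbf Q_i\|=o_P(1)$. Since $\mathbf z_{ij}(\cdot)$ is uniformly Lipschitz, $\widehat{\mathbf H}_n-\mathbf H_n=o_P(N)$. □

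PROOF OF PROPOSITION 2. Let $\zeta_i=\max_r\sup_\omega|\varphi_{ir}^\circ-\varphi_{ir}|$. Then $\zeta_i\le K$, and (5) and (12) give $E\zeta_i^4\le Cd^3/\ell$. By the Cauchy–Schwarz inequality,

$$E\|\mathbf g_i^\circ-\mathbf g_i\|^2\le C(d^3/\ell)^{1/2}d^2m=o(m).$$

The rows of $\mathbf Q_i^\circ\mathbf Z_i$ are $O(d)$, and those in $S_0$ are deterministic. A row $j\in S_r$, $r=1,2$, depends only on the observations in $I_r$. These lie on one side of $j$, at distance greater than $m-\ell-s$. By (3) with exponents $\infty$ and $q$,

$$\sum_i\|E\mathbf g_i^\circ\|\le CdN\psi(m-\ell-s)1_{\{s>0\}}=o(\sqrt N).\qquad\square$$

Equip the even functions with the norm $\sum_h|f[h]|$. The set $\mathcal F$ is compact in this norm. By Wiener's lemma and the continuity of inversion and multiplication, so are the sets of functions $1/f$, $f/g$ and $f/g^2$, with $f,g\in\mathcal F$. For vectors in $\mathbb R^m$, we write $\mathbf z\approx\mathbf z'$ if $\|\mathbf z-\mathbf z'\|^2=o(m)$.

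LEMMA A.2. *Let $\Pi$ have $o(m)$ intervals. The following hold uniformly over vectors $\mathbf z$ with entries bounded by a constant, over $f\in\mathcal F$, and over $\varphi,\varphi'$ in a fixed compact set.*

(i) $\mathbf T_\Pi(\varphi)\mathbf z\approx\mathbf T(\varphi)\mathbf z$ *and* $\mathbf T(\varphi)\mathbf T(\varphi')\mathbf z\approx\mathbf T(\varphi\varphi')\mathbf z$. *In particular,* $(\mathbf Z_i^{\rm out})^T\mathbf T(\varphi)\mathbf Z_i^{\rm in}=o(m)$.

(ii) $\mathbf T_\Pi(f)^{-1}\mathbf z\approx\mathbf T(1/f)\mathbf z$.

(iii) *Under* (S), $\mathbf R_i\mathbf z\approx\mathbf T(f_i)\mathbf z$ *and* $\mathbf R_i^{-1}\mathbf z\approx\mathbf T(1/f_i)\mathbf z$, *uniformly in $i$. The same holds for $\bar{\mathbf R}_n$ and $f^{\rm av}$.*

PROOF. The absolute row sums of $\mathbf T(\varphi)$ and $\mathbf T_\Pi(\varphi)$ are at most $\sum_h|\varphi[h]|$. By compactness, it suffices to prove (i) for trigonometric polynomials of fixed degree. For these, the two sides are bounded and agree except within a fixed distance of the endpoints of the intervals. The last assertion of (i) follows by taking a partition which separates the inner and outer times.

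By (i), $\mathbf T_\Pi(f)\mathbf T(1/f)\mathbf z\approx\mathbf z$. Since $\|\mathbf T_\Pi(f)^{-1}\|\le K$, we obtain (ii).

By (S), Lemma A.1(i) and dominated convergence, $\sum_{j,k}|\mathbf R_i(j,k)-f_i[j-k]|=o(m)$. Thus $\{\mathbf R_i-\mathbf T(f_i)\}\mathbf z$ has bounded entries, whose absolute sum is $o(m)$. This proves the first relation in (iii), and averaging gives the relation for $\bar{\mathbf R}_n$. The inverses are treated as in (ii). □

**A.2.** In this subsection, constants may depend on the bound for $\mathbf u$.

PROOF OF PROPOSITION 3. Fix $i$ and the type $f$. All estimates below are uniform in both.

*The mean.* Outside $\Lambda_0$, every draw has mean $\delta_i$. On $\Lambda_0$, the draw in operation 1 has mean zero after averaging over $g$, by (10) and (11). Operation 2 is performed with probability $\varepsilon$, and it overwrites operation 1. Hence the mean on $\Lambda_0$ is

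$$(1-\varepsilon)^2\nu_{if}+\varepsilon\,\frac{\Gamma_{if}\mathbf u}{\varepsilon\sqrt N}=\delta_i .$$

*Mixing.* At most one block meets both $\{j\le k\}$ and $\{j\ge k+h\}$, and none does if $h\ge b$. Tilting changes the law of this block by $O(b/\sqrt N)$ in total variation. By (4) and (9), the mixing coefficient of $\xi_i$ is at most

$$\{a(h)/2+Cb/\sqrt N\}1_{\{h<b\}}\le2a(h)/3 .$$

Represent each operation by the sequence of values that it writes, with a blank symbol where it writes nothing. This sequence is blank outside a fixed interval of length $L$, so its mixing coefficient is zero for $h\ge L$. It is entirely blank with probability $1-\varepsilon$. Hence any event which it generates, or the complement of that event, has probability at most $\varepsilon$. For $h<L$, its mixing coefficient is therefore at most $\varepsilon\le a(h)/6$.

These two sequences and $\xi_i$ are independent, and $v_{ij}$ is a function of their $j$th coordinates. Condition (C2) follows from (4).

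*Moments.* We have $|v_{ij}|\le K/2$, except on an event of probability at most $2\varepsilon$, on which $|v_{ij}|\le AK/2$. Thus $\|v_{ij}\|_{L^q}\le3^{1/q}K/2<K$.

The block densities tend to one uniformly, so ${\rm Cov}(\xi_i)\ge(1-o(1))\mathbf T_\Pi(f)$. Conditioning on which operations are performed gives

$${\rm Cov}(\mathbf v_i)\ge(1-\varepsilon)^2{\rm Cov}(\xi_i)\ge(2-o(1))K^{-1}\mathbf I.$$

Passing from $\mathbf v_i$ to $\mathbf e_i(\beta_{\mathbf u})$ shifts each coordinate by $o(1)$ and multiplies it by $1+o(1)$. This proves (C1).

*Condition* (S). The operations change each covariance by $O(\varepsilon A^2)=o(1)$. Hence $\mathbf R_i(j,j+h)=f[h]+o(1)$ whenever $j$ and $j+h$ lie in the same block. In an interval $I$, at most $h(|I|/b+4)$ pairs fail to do so. Since the covariances are bounded and $b\to\infty$, (S) holds. □

PROOF OF PROPOSITION 4. (i) For $r=1,2$, let $P_{g,r}^{\mathbf u}$ be the marginal of $P_{ig}^{\delta_i}$ on $\Lambda_r$. We average over the unobserved type. Given that only operation 2 is performed, $\mathbf v_i$ has the law

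$$\iint P_{g,1}^{\mathbf u}\otimes\Omega_{ig}^{\mathbf u}\otimes P_{g',2}^{\mathbf u}\ G_i(dg)\,G_i(dg'),$$

where $g$ is the subject's own type. Given that only operation 1 is performed, the law is the same with $\Omega_{ig}^{-\mathbf u}$ in the middle, and now $g'$ is the subject's own type. The two events have equal probabilities. By (11), the law given that exactly one operation is performed is

$$\iint P_{g,1}^{\mathbf u}\otimes\Omega_{ig}^{0}\otimes P_{g',2}^{\mathbf u}\ G_i(dg)\,G_i(dg'). \tag{14}$$

Thus $\mathbf u$ has disappeared from the middle factor.

The chi-square divergence of $P_{g,r}^{\mathbf u}$ from $P_{g,r}^0$ is

$$\prod_{B\subset\Lambda_r}\big\{1+\delta_{iB}^T\mathbf T_B(g)^{-1}\delta_{iB}\big\}-1\le e^{K\|\delta_i\|^2}-1\le C/n .$$

Hence (14) is within $C/\sqrt n$ of its value at $\mathbf u=0$ in total variation.

The kernel acts independently on the subjects. With probability $(1-\varepsilon)^2$, it returns $\xi_i$. Otherwise it returns an independent draw from the law of $\mathbf v_i$ at $\mathbf u=0$, averaged over the type and conditioned on at least one operation being performed. By (8), the total error is at most

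$$n\big(C\varepsilon/\sqrt n+\varepsilon^2\big)\to0.$$

(ii) At $\mathbf u=0$ we have $\nu_{if}=0$. The log-likelihood ratio is therefore $\sum_{i,B}\log(1+\zeta_{iB})$, where

$$\zeta_{iB}=(\nu_{if_i})_B^T\,\mathbf T_B(f_i)^{-1}\xi_{iB}.$$

Under $P_{n,0}$ and given the types, these variables are independent, centered and uniformly $O(b/\sqrt N)=o(1)$.

Let $\mathbf Y_i=\mathbf Z_i-\Gamma_{if_i}$. Then $\sum_i\|\nu_{if_i}-\mathbf Y_i\mathbf u/\sqrt N\|^2=O(\varepsilon^2+N^{-1})$. Consequently, $\sum_{i,B}\zeta_{iB}-\mathbf u^T\mathbf s_n\to0$ in $L^2$, where

$$\mathbf s_n=N^{-1/2}\sum_i\mathbf Y_i^T\mathbf T_\Pi(f_i)^{-1}\xi_i .$$

The conditional covariance of $\mathbf s_n$ is $N^{-1}\sum_i\mathbf Y_i^T\mathbf T_\Pi(f_i)^{-1}\mathbf Y_i$. Its summands are independent and $O(m)$, so it differs from its expectation by $o_P(1)$. Now $\mathbf Y_i$ agrees with $\mathbf Z_i$ outside $\Lambda_0$, and with $\mathbf T_\Pi(f_i)\mathbf T_\Pi(\bar f_i)^{-1}\mathbf Z_i^0$ on $\Lambda_0$. The expectation is therefore

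$$\frac1N\sum_i\Big\{(\mathbf Z_i-\mathbf Z_i^0)^TE\big[\mathbf T_\Pi(f_i)^{-1}\big](\mathbf Z_i-\mathbf Z_i^0)+(\mathbf Z_i^0)^T\mathbf T_\Pi(\bar f_i)^{-1}\mathbf Z_i^0\Big\}.$$

This tends to $\mathbf J$ by Lemma A.2, since $\Lambda_0$ differs from the set of inner times in $o(m)$ points.

Lindeberg's theorem, applied to the blocks conditionally on the types, gives $\mathbf s_n\xrightarrow{d}N(0,\mathbf J)$. Since the $\zeta_{iB}$ are uniformly small, we also have $\sum\zeta_{iB}^2\xrightarrow{P}\mathbf u^T\mathbf J\mathbf u$ and $\sum|\zeta_{iB}|^3\xrightarrow{P}0$. Expanding the logarithms completes the proof. □

**A.3.** It remains to treat the strictly stationary case.

PROOF OF THEOREM 4. *The case $\rho<1$.* Take Gaussian residuals with spectral density $f_i$. They have finite range of dependence, so they form a population when $K$ and $a_0$ are large. Even if the types are revealed, this Gaussian shift experiment has limiting information $E[1/f(0)]\Sigma$, by Lemma A.2. This gives the lower bound.

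For the upper bound, take $\ell=\lfloor\sqrt m\rfloor$ and $d=\lfloor\log\min(\ell,n)\rfloor$. Put $m'=\lfloor m/\ell\rfloor-2$ and $k=\lfloor(1-\rho)m'/2\rfloor$, and consider the first $m'+2$ consecutive blocks of length $\ell$. Let $\bar y_{it}$ be the mean of block $t$. Let $w_{it}=\varphi_{\mathbf c}(0)$, where $\mathbf c$ is computed on that block from the variables $y_{ij}-\bar y_{it}$.

This centering changes $\mathbf c$ by $O(d/\sqrt\ell)$ in expected $\|\cdot\|_1$ norm. By (5), (12) and the proof of Theorem 2, $w_{it}-1/f_i(0)$ is bounded and tends to zero in probability, uniformly. We estimate $\beta$ by solving the linear equation $\sum_i\mathbf x_iU_i(\beta)=0$, where

$$U_i(\beta)=\ell\sum_{t\le m'}w_{i,t+2}(\bar y_{it}-\mathbf x_i^T\beta)-\frac{\ell m'}k\sum_{t\le k}(w_{i,t+2}-w_{i,m'+2})(\bar y_{it}-\mathbf x_i^T\beta).$$

We argue conditionally on the types, and write $\bar e_{it}$ for the block means of the residuals. By strict stationarity, $E(w_{i,t+2}\bar e_{it})$ does not depend on $t$, so these terms cancel in $EU_i(\beta_n)$. By (3), what remains is $O\{m\psi((m'-k)\ell)\}$. Since $(m'-k)\ell/m\to(1+\rho)/2>\rho$, the total bias is $o(\sqrt N)$.

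By Lemma A.1(ii) and Hölder's inequality, the variables

$$\zeta_{it}=\sqrt\ell\,\{w_{i,t+2}-1/f_i(0)\}\bar e_{it}$$

tend to zero in $L^3$. By (3) and geometric mixing, any linear combination of $\zeta_{i1},\dots,\zeta_{im'}$ with bounded coefficients has variance $o(m')$. Also, $\ell\{w_{i,m'+2}-1/f_i(0)\}\sum_{t\le k}\bar e_{it}$ has second moment $o(m)$, by Lemma A.1(ii). Thus

$${\rm Var}\Big\{U_i(\beta_n)-f_i(0)^{-1}\sum_{j\le m'\ell}e_{ij}\Big\}=o(m).$$

The leading term has variance $m/f_i(0)+o(m)$. The coefficient of $-\mathbf x_i^T\beta$ in $U_i$ is $m/f_i(0)+o(m)$ in $L^1$. Lyapunov's theorem and the law of large numbers for the types give the asserted limit.

*The case $\rho>1$.* The upper bound is Theorem 3(a). For the lower bound, we use a stationary version of the replacements. Put $\varepsilon=(N^{-1/2}\log m)^{q/(q-1)}$ and $A=\varepsilon^{-1/q}$. Since $\rho>1$, we have $m=O(\log N)$, and $\sqrt N\psi(m)$ exceeds a positive power of $N$. As $q<\infty$, it follows that

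$$m\varepsilon/a(m)\to0,\qquad m\varepsilon\sqrt n\to0,\qquad\varepsilon A\sqrt N\to\infty .$$

Fix $i$, and let $\pi_0=(1-\varepsilon)^{m+1}$, $\pi=1-\varepsilon-\varepsilon(1-\varepsilon)^m$ and

$$\bar\nu=\frac{\mathbf x_i^T\mathbf u}{\pi\sqrt N},\qquad\nu_f=\frac{f(0)}{Ef(0)}\,\bar\nu,\qquad\kappa_f=\frac{\pi_0(\bar\nu-\nu_f)}\varepsilon .$$

Then $\kappa_f=o(A)$, and $\kappa_f$ has mean zero under $G$. A *series of type $f$* will mean a stationary Gaussian sequence with spectral density $f$ and mean $\nu_f$.

For a subject of type $f$, start from a series $\xi$ of type $f$. Mark each time $t\in\mathbb Z$ independently with probability $\varepsilon$. A mark at $t$ carries an independent type $g\sim G$ and an episode with three parts, which are independent given $g$:

1. at time $t$, a variable with values $\pm A$ and mean $\kappa_f$;
2. at times $t+1,\dots,t+m-1$, a series of type $g$;
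3. at time $t+m$, a variable with values $\pm A$ and mean $-\kappa_g$.

Let $v_{ij}=y_{ij}-\mathbf x_i^T\beta_*$ be read from the episode of the latest mark in $[j-m,j]$, or from $\xi$ if there is no such mark. This sequence is strictly stationary. Its mean is

$$\pi_0\nu_f+\varepsilon\kappa_f+(\pi-\pi_0)\bar\nu=\mathbf x_i^T\mathbf u/\sqrt N .$$

The sequence of overwritten values, with blanks elsewhere, is $m$-dependent. Deleting the marks in $(t-m,t]$ makes its future after $t$ independent of its past, and changes that future with probability at most $m\varepsilon$. Its mixing coefficient is therefore at most $2m\varepsilon1_{\{h\le m\}}\le a(h)/2$. The same bound $a(h)/2$ holds for $\xi$, so (4) gives (C2).

The values $\pm A$ contribute at most $2$ to each $q$th absolute moment. The episodes change each covariance by $O(m\varepsilon+\varepsilon A^2)=o(1)$, and with probability tending to one no episode meets the record. As in Proposition 3, (C1) and (S) follow.

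Only the marks in $[1-m,m]$ affect the record. Two or more such marks occur with probability at most $(2m\varepsilon)^2$. For $1\le j\le m$, a single mark at $j$ and a single mark at $j-m$ are equally likely. After averaging over the subject's type, both produce a series of a type $g\sim G$ before $j$, a value $\pm A$ at $j$, and a series of an independent type after $j$. The value at $j$ has mean $\kappa_g$ in the first case and $-\kappa_g$ in the second. In the mixture it is therefore symmetric.

Given a single mark, the law of the record thus depends on $\mathbf u$ only through the Gaussian means, and these change it by $O(n^{-1/2})$ in total variation. The kernel of Proposition 4(i) now has total error $O(m\varepsilon\sqrt n+nm^2\varepsilon^2)\to0$.

Finally, let $\mathbf 1$ be the vector of ones. The types and the series $\xi$ form a Gaussian shift experiment with information

$$\frac1{\pi^2N}\sum_i\frac{f_i(0)^2}{\{Ef(0)\}^2}\,\mathbf 1^T\mathbf T(f_i)^{-1}\mathbf 1\ \mathbf x_i\mathbf x_i^T\xrightarrow{P}\frac{\Sigma}{Ef(0)}.$$

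We conclude as in the proof of Theorem 3(b). □

## REFERENCES

- Amemiya, T. (1973). Generalized least squares with an estimated autocovariance matrix. *Econometrica* **41** 723–732.
- Bai, J., Choi, S. H. and Liao, Y. (2021). Feasible generalized least squares for panel data with cross-sectional and serial correlations. *Empir. Econ.* **60** 309–326. arXiv:1910.09004.
- Balan, R. M. and Schiopu-Kratina, I. (2005). Asymptotic results with generalized estimating equations for longitudinal data. *Ann. Statist.* **33** 522–541.
- Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* **2** 107–144.
- Carroll, R. J. and Cline, D. B. H. (1988). An asymptotic theory for weighted least-squares with weights estimated by replication. *Biometrika* **75** 35–43.
- Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.
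- Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.
- Hannan, E. J. (1963). Regression for time series. In *Time Series Analysis* (M. Rosenblatt, ed.) 17–37. Wiley, New York.
- Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. *Biometrika* **73** 13–22.
- Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* **16** 1–32.
- Semenova, V., Goldman, M., Chernozhukov, V. and Taddy, M. (2023). Inference on heterogeneous treatment effects in high-dimensional dynamic panels under weak dependence. *Quant. Econ.* **14** 471–510.
- Sueishi, N. (2026). Semiparametric efficiency bounds for moment restriction models with time series observations. arXiv:2612.30007.
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.
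- Xie, M. and Yang, Y. (2003). Asymptotics for generalized estimating equations with large cluster sizes. *Ann. Statist.* **31** 310–347.
- Young, E. H. and Shah, R. D. (2024). Sandwich boosting for accurate estimation in partially linear models for grouped data. *J. R. Stat. Soc. Ser. B* **86** 1286–1311.
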